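\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\topp}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\bott}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\aaa}{{\cal A}}
\newcommand{\dd}{{\cal D}}
\newcommand{\eee}{{\cal E}}
\newcommand{\kk}{{\cal K}}
\newcommand{\pp}{{\cal P}}
\newcommand{\ttt}{{\cal T}}
\newcommand{\yy}{{\cal Y}}
\newcommand{\gr}{{\cal G}}
\newcommand{\barkk}{\overline{\kk}}
\newcommand{\la}{\langle\,}
\newcommand{\ra}{\,\rangle}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tw}{{\tilde w}}
\newcommand{\tu}{{\tilde u}}
\newcommand{\tv}{{\tilde v}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\PLF}{PLF}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cy}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Diagram groups over monoid presentations\\ are left-orderable}
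\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guba and Sapir proved that diagram groups over semigroup presentations are
totally orderable. We allow the relations to have empty sides. We show that
every diagram group over a monoid presentation is locally indicable. In
particular it is left-orderable and torsion-free, which answers a question of
Genevois. Such a group need not be totally orderable, and we determine exactly
when it is, in terms of certain $2$-complexes that we call blocks. We also
solve a problem of Guba and Sapir by showing that their universal diagram
group is not residually a group of piecewise linear homeomorphisms of an
interval.
\end{abstract}

\tableofcontents

\section{Introduction}

We use the language of directed $2$-complexes from \cite{GuSa02a}. The
definitions are recalled in Section \ref{s-blocks}.

A group is {\em left-orderable\/} if it has a total order invariant under left
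multiplication, and {\em orderable\/} if it has one invariant under
multiplication on both sides. It is {\em locally indicable\/} if each of its
nontrivial finitely generated subgroups maps onto $\zz$. Orderable groups are
locally indicable, locally indicable groups are left-orderable, and
left-orderable groups are torsion-free (see \cite{BuHa,CR}).

Wiest \cite{Wi} proved that diagram groups are left-orderable, and Guba and
Sapir \cite[Theorem 6.1]{GuSa03} proved that they are orderable. Similar
results were later obtained for braided relatives of some diagram groups
\cite{BGM,PT}. The theorems of \cite{Wi,GuSa03} concern semigroup
presentations: both sides of every relation must be nonempty. The definition
of a diagram group as the fundamental group of a Squier complex needs no such
restriction, and it was considered for monoid presentations in
\cite{Pr,GuSa97}. But when relations $u=1$ are present, a diagram can have
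several reduced forms and the Squier complex need not be nonpositively curved.
Genevois \cite[Section 5.3]{Gen} points out these difficulties and asks whether
diagram groups over monoid presentations are at least torsion-free.

We settle the orderability problem for all of these groups. To a directed
$2$-complex $\kk$, with empty paths allowed, and a $1$-path $w$ in it we attach
a family of connected $2$-complexes, the {\em blocks\/} of $(\kk,w)$. Our main
result, Theorem \ref{main}, is the following.

\begin{quote}
{\em The group $\dd(\kk,w)$ is always locally indicable. It is orderable if
and only if every block of $(\kk,w)$ is aspherical or has a left-orderable
fundamental group.}
\end{quote}

For a semigroup presentation all blocks are points, so this statement contains
the theorem of Guba and Sapir (which is used in the proof). For many monoids,
including all finite, commutative and cancellative ones, the blocks are covers
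of a presentation complex of the group of units (Corollary \ref{units}). The
condition can fail: the diagram group of
$\la a,b,x\mid x^2=1,\ ax=a,\ xb=b\ra$ with base $ab$ is not orderable.

One may also try to strengthen the conclusion of the theorem of Guba and Sapir.
They ask whether every diagram group is residually $\PLF_+[0,1]$, the group of
increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many
breakpoints, or even residually R.\,Thompson's group $F$
\cite[Problem 4.2 and the sentence after it]{GuSa03}. Either property would
imply orderability. Theorem \ref{notpl} shows that both fail.
\vspace{1ex}

We write $[a,b]=a^{-1}b^{-1}ab$. A group is {\em partially commutative\/} if it
has a presentation in which each relation says that two generators commute.
Results of \cite{Gen,GuSa02a,GuSa03} are numbered as in the arXiv versions.
\vspace{1ex}

The proof of the main theorem does not use reduced forms over $\kk$. We first
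show that the edges of the blocks become invertible once their left and right
contexts are taken into account. Then we construct a cover of $\kk$ in which
the blocks are simply connected and are arranged as the vertices of a rooted
$2$-tree. This construction is modelled on the universal $2$-covers of
\cite{GuSa02a}. It gives an embedding of $\dd(\kk,w)$ into a semi-direct
product with a partially commutative kernel, as in \cite{GuSa03}. Finally we
find out when the resulting action preserves an order.

\section{Blocks of directed $2$-complexes}
\label{s-blocks}

A {\em directed $2$-complex\/} $\kk$ is a directed graph together with a set of
{\em cells\/} and an involution $f\mapsto f^{-1}$ of this set without fixed
points. Directed paths are called {\em $1$-paths}, or just {\em paths}. The
endpoints of a path $p$ are $\iota(p)$ and $\tau(p)$, and two paths with the
same endpoints are {\em parallel}. Each cell $f$ has a top path $\topp f$ and a
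parallel bottom path $\bott f=\topp{f^{-1}}$. In each pair $f^{\pm1}$ one cell
is declared positive. We allow $\topp f$ and $\bott f$ to be empty; the empty
path at a vertex $r$ is $1_r$. If no cell has an empty top path, we call $\kk$
{\em ordinary}. A monoid presentation is the same thing as a directed
$2$-complex with one vertex.

The {\em diagram groupoid\/} $\dd(\kk)$ is the fundamental groupoid of the
Squier complex. Its objects are the paths of $\kk$. Its morphisms, which we
call {\em diagrams\/} and compose from left to right, are generated by the
{\em atomic\/} diagrams $p+f+q\colon p\topp fq\to p\bott fq$. The relations are
$(p+f+q)^{-1}=p+f^{-1}+q$ and
$$
(p+f+q\topp gq')(p\bott fq+g+q')=(p\topp fq+g+q')(p+f+q\bott gq').
$$
The {\em diagram group\/} $\dd(\kk,w)$ is the group of diagrams $w\to w$. Two
paths joined by a diagram are {\em homotopic}. A path also denotes its own
identity diagram.

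Placing diagrams side by side defines their sum, and the {\em interchange
law\/} $(\Delta_1+\Delta_2)(\Delta_1'+\Delta_2')=
\Delta_1\Delta_1'+\Delta_2\Delta_2'$ holds. So $\dd(\kk)$ is a strict
$2$-category with invertible $2$-morphisms. By its definition it is a free one:
a $2$-functor from $\dd(\kk)$ to another such $2$-category can be prescribed on
the vertices, edges and positive cells, subject only to compatibility with
their boundaries.

We need two results about ordinary complexes. Every diagram over an ordinary
complex is represented by a unique {\em reduced\/} plane diagram, that is, one
without dipoles \cite[Theorem 2.5]{GuSa02a}. Every diagram group of an ordinary
complex is orderable \cite[Theorem 6.1]{GuSa03}.
\vspace{1ex}

Fix $\kk$ and a path $w$, and write $[u]$ for the homotopy class of a path $u$.
We define a complex $\kk_w$, the part of the two-sided Cayley complex of $\kk$
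that lies over $w$. Its vertices are the pairs $([u],[v])$ with $[uv]=[w]$. Its
edges are the triples $([u],e,[v])$ with $e$ an edge of $\kk$ and $[uev]=[w]$;
such an edge goes from $([u],[ev])$ to $([ue],[v])$. A path of $\kk_w$ is then
the same as a triple $([u],z,[v])$ with $z$ a path of $\kk$ and $[uzv]=[w]$.
The cells of $\kk_w$ are the triples $([u],f,[v])$ with $[u\topp fv]=[w]$. The
top and bottom paths of such a cell are $([u],\topp f,[v])$ and
$([u],\bott f,[v])$. Put $s=([1_{\iota(w)}],[w])$ and
$t=([w],[1_{\tau(w)}])$.

The paths from $s$ to $t$ correspond bijectively to the paths of $\kk$
homotopic to $w$, and the same is true of the atomic diagrams and of the
relations between them. Hence $\dd(\kk,w)$ is the diagram group of $\kk_w$ at
any path from $s$ to $t$. The paths from $s$ to $([u],[v])$ correspond to the
paths in $[u]$, and a diagram between two of these lifts to $\kk_w$. The same
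holds on the right. So $\kk_w$ has the following property.

\begin{description}
\item[C] \ For every vertex $r$ there are paths from $s$ to $r$, and all of
them are homotopic. There are paths from $r$ to $t$, and all of them are
homotopic.
\end{description}

\begin{df}
\label{block}
Let $I_0=\emptyset$. Let $I_{n+1}$ consist of $I_n$ and of all edges of $\kk_w$
that occur in $\bott f$ for some cell $f$ such that every edge of $\topp f$ is
in $I_n$. The edges in $\bigcup_nI_n$ are called {\em null}. A path is null if
all its edges are null; in particular, empty paths are null. The top path of a
cell is null if and only if its bottom path is, and then the cell is called
null. All other edges and cells are {\em essential}.

The vertices, the null edges and the positive null cells of $\kk_w$ form a
$2$-dimensional CW complex. Its connected components are the {\em blocks\/} of
$(\kk,w)$.
\end{df}

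If $\kk$ is ordinary, there are no null edges or cells, and the blocks are
points.

In Sections \ref{s-local}--\ref{s-str} we write $\kk$ instead of $\kk_w$. Thus
$\kk$ satisfies C, the path $w$ is any path from $s$ to $t$, and
$G=\dd(\kk,w)$. Every path is uniquely a product $z_0e_1z_1\cdots e_nz_n$ in
which the $z_i$ are null paths and the $e_i$ are essential edges.

Let $\barkk$ be the complex with one vertex whose edges and cells are the
essential edges and cells of $\kk$, the null edges being erased from all top
and bottom paths. This complex is ordinary. Erasing null edges and null cells
defines a homomorphism
$$
\kappa\colon G\to\dd(\barkk,\bar w),
$$
where $\bar w$ is the image of $w$.

\section{Local diagrams}
\label{s-local}

A null edge may have no inverse in $\dd(\kk)$. The letter $x$ in the bicyclic
monoid $\la x,y\mid xy=1\ra$ is an example. We enlarge $\dd(\kk)$ so that the
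inverses appear, without changing $G$.

Let $z$, $z'$ be parallel paths. A {\em context\/} for them is a pair $(u,v)$,
where $u$ goes from $s$ to $\iota(z)$ and $v$ goes from $\tau(z)$ to $t$. Call
a diagram $\theta\colon uzv\to uz'v$ {\em local\/} for this context if
$$
\theta=\alpha+v=u+\beta
$$
for some diagrams $\alpha\colon uz\to uz'$ and $\beta\colon zv\to z'v$.

Let $(u_1,v_1)$ be another context. By C there are diagrams
$\gamma\colon u\to u_1$ and $\delta\colon v\to v_1$. The diagram
$(\gamma+z+\delta)^{-1}\theta(\gamma+z'+\delta)$ is equal both to
$(\gamma+z)^{-1}\alpha(\gamma+z')+v_1$ and to
$u_1+(z+\delta)^{-1}\beta(z'+\delta)$. So it is local for $(u_1,v_1)$. The
second expression does not involve $\gamma$ and the first does not involve
$\delta$, so the diagram depends on neither.

Let $\eee(z,z')$ be the set of families $\theta=(\theta_{u,v})$ of local
diagrams, one for each context, such that
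\begin{equation}
\label{nat}
\theta_{u_1,v_1}=(\gamma+z+\delta)^{-1}\,\theta_{u,v}\,(\gamma+z'+\delta)
\end{equation}
for all $\gamma\colon u\to u_1$ and $\delta\colon v\to v_1$. We have just seen
that a local diagram for one context extends to exactly one such family.
Families are composed and inverted in each context separately. For paths $p$,
$q$ we put $(p+\theta+q)_{u,v}=\theta_{up,qv}$.

\begin{lm}
\label{twocat}
With these operations the vertices and paths of $\kk$ and the sets
$\eee(z,z')$ form a strict $2$-category $\eee$ with invertible $2$-morphisms.
The rule $\Delta\mapsto(u+\Delta+v)$ is a $2$-functor $\dd(\kk)\to\eee$, and it
identifies $G$ with $\eee(w,w)$.
\end{lm}

\begin{proof}
The only axiom that is not immediate is the interchange law. Let
$\theta\in\eee(z,z')$ and $\eta\in\eee(p,p')$, where $zp$ is a path, and let
$(u,v)$ be a context for $zp$. We need
$$
\theta_{u,pv}\,\eta_{uz',v}=\eta_{uz,v}\,\theta_{u,p'v}.
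$$
Write $\eta_{uz,v}=uz+\beta$. The paths $uz$ and $uz'$ are homotopic by C, so
(\ref{nat}) gives $\eta_{uz',v}=uz'+\beta$. The required equality is now
(\ref{nat}) for $\theta$ with $\delta=\beta$. The last assertion holds because
every diagram $w\to w$ is local for the context $(1_s,1_t)$.
\end{proof}

Write $z\approx z'$ if $\eee(z,z')$ is not empty. This is a congruence on the
category of paths. We use two standard consequences of the interchange law.
The groups $\eee(1_r,1_r)$ are Abelian (the Eckmann--Hilton argument). If $p$
is invertible modulo $\approx$, then adding $p$ on the left or on the right is
an equivalence of groupoids. In particular the maps $\theta\mapsto p+\theta$
and $\theta\mapsto\theta+p$ are bijections between the corresponding sets of
$2$-morphisms.

The next lemma is the reason for introducing $\eee$.

\begin{lm}
\label{onesided}
Let $p$ go from $r$ to $r'$ and let $q$ go from $r'$ to $r$. If
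$pq\approx1_r$, then $qp\approx1_{r'}$.
\end{lm}

\begin{proof}
Take $\theta\in\eee(pq,1_r)$. We have
$(\theta+pq)\theta=\theta+\theta=(pq+\theta)\theta$, and so
$\theta+pq=pq+\theta$. Evaluating in a context $(u,v)$ we get
$\theta_{u,pqv}=\theta_{upq,v}$. This diagram goes from $up\cdot qp\cdot qv$ to
$up\cdot qv$. Its first expression has the form $\alpha+pqv=(\alpha+p)+qv$, and
its second expression has the form $upq+\beta=up+(q+\beta)$. Hence it is local
for the context $(up,qv)$ of the paths $qp$ and $1_{r'}$.
\end{proof}

\begin{lm}
\label{invert}
Every null path has a null inverse modulo $\approx$. Every element of the
fundamental groupoid of a block is represented by a null $1$-path. Two parallel
null paths that represent the same element satisfy $z\approx z'$.
\end{lm}

\begin{proof}
Call a null path $z$ {\em good\/} if there is a null path $z'$ such that
$zz'\approx1_{\iota(z)}$ and the loop $zz'$ is contractible in its block. By
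Lemma \ref{onesided}, $z'$ is then a two-sided inverse of $z$ modulo $\approx$.
Empty paths and products of good paths are good. If $\topp f$ is good, then so
is $\bott f$. If $z_1z_2$ is good with inverse $z'$, then $z_1(z_2z')$ and
$(z'z_1)z_2$ are trivial, both modulo $\approx$ and in the fundamental
groupoid. Hence $z_1$ is good, and so is $z_2$ by Lemma \ref{onesided}. By
induction on $n$ all edges of $I_n$ are good. This proves the first two
assertions.

So the null paths modulo $\approx$ form a groupoid, and
$\topp f\approx\bott f$ for every null cell $f$. The quotient map therefore
factors through the fundamental groupoids of the blocks.
\end{proof}

\section{Unfolding the blocks}
\label{s-cover}

We construct a directed $2$-complex $\yy=\bigcup_m\yy_m$ with a morphism to
$\kk$. The image of a vertex, path or cell is called its {\em label}, and we
call an edge, path or cell of $\yy$ null or essential according to its label.
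The null part of $\yy$ will be a disjoint union of copies of topological
universal covers of blocks of $\kk$. These copies are the {\em blocks of
$\yy$}. Thus a null path of $\kk$ has a unique lift with a given initial
vertex, and a unique lift with a given terminal vertex. By Lemma \ref{invert},
any two vertices in one block of $\yy$ are joined by a null $1$-path.

Write $w=z_0e_1z_1\cdots e_nz_n$. For each $i$ take a separate copy of the
universal cover of the block containing $z_i$, and a lift of $z_i$ to it. Join
consecutive lifts by edges labelled by $e_1,\dots,e_n$. This is $\yy_0$. It
contains a path $\tw$ labelled by $w$, with endpoints $\tilde s$ and
$\tilde t$.

To obtain $\yy_{m+1}$, consider all pairs $(q,f)$ in which $f$ is an essential
cell of $\kk$, $q$ is a path of $\yy_m$ labelled by $\topp f$, and $\yy_m$ has
no cell with label $f$ and top path $q$. For each such pair write
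$\bott f=z_0e_1z_1\cdots e_kz_k$; here $k\ge1$. Lift $z_0$ so that it starts at
$\iota(q)$, and lift $z_k$ so that it ends at $\tau(q)$. Lift each of
$z_1,\dots,z_{k-1}$ to a new copy of the universal cover of its block. Join
these lifts by $k$ new edges labelled by $e_1,\dots,e_k$. Add a cell labelled
by $f$ that has top path $q$ and the path just constructed as its bottom path,
and add its inverse.

\begin{lm}
\label{lift}
If a path $q$ of $\yy$ is labelled by $\topp f$, then exactly one cell of $\yy$
has label $f$ and top path $q$. Consequently a diagram over $\kk$ has a unique
lift to $\yy$ with any given lift of its top path.
\end{lm}

\begin{proof}
For null $f$ this is the covering property of the blocks. Let $f$ be essential.
Existence is clear. A cell with label $f$ and top path $q$ is either the cell
added for the pair $(q,f)$, or the inverse of the added cell with which the
essential edges of $q$ were created. There is at most one cell of each kind. If
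there is one of the second kind, it is present as soon as $q$ is, and then the
pair $(q,f)$ is never used. So atomic diagrams lift uniquely. The defining
relations of $\dd(\kk)$ lift to defining relations of $\dd(\yy)$, and the
second assertion follows.
\end{proof}

Collapse each block of $\yy$ to a vertex. We obtain an ordinary complex $\ttt$
with a morphism to $\barkk$. Its edges and cells are the essential edges and
cells of $\yy$. We write $\yy_x$ for the block corresponding to a vertex $x$ of
$\ttt$, and $\bar p$ for the image in $\ttt$ of a path $p$ of $\yy$. The image
of $\tw$ is denoted by $\bar w$ again. A path of $\ttt$ is {\em full\/} if it
is parallel to $\bar w$.

\begin{lm}
\label{tree}
$1$. The complex $\ttt$ has no nonempty closed paths, and every vertex lies on
a full path. Between any two parallel paths there is exactly one diagram.

$2$. A reduced plane diagram over $\ttt$ has a reduced image over $\barkk$.
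\end{lm}

\begin{proof}
1. The complex $\ttt$ is a rooted $2$-tree, and these are properties of rooted
$2$-trees \cite[Section 7]{GuSa02a}. We recall the argument. Each finite part
of $\ttt$ lies in a subcomplex obtained from the simple path $\bar w$ by
finitely many steps of the following kind: add a cell $f$ whose top path is an
old nonempty path and whose bottom path is a new simple arc $b$. Such a step
creates no closed path and puts each new vertex on a full path. A path between
old vertices is a product of old edges and copies of $b$. Applying $f^{-1}$ to
all copies of $b$ shows that the groupoid of paths between two old vertices is
equivalent to the one before the step. A path with an endpoint inside $b$
begins or ends with a segment of $b$ that is determined by the endpoints and
that no cell can alter. So the last assertion follows by induction.

2. Suppose two cells of $\ttt$ have the same label and the same top path. Their
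top paths in $\yy$ have the same label and the same essential edges, and there
is at least one such edge. By uniqueness of lifts of null paths these top paths
coincide, so the cells coincide by Lemma \ref{lift}. Hence a dipole in the
image comes from a dipole.
\end{proof}

For vertices of $\ttt$ write $x\le x'$ if there is a path from $x$ to $x'$.
This is a partial order. Two vertices lie on a common full path if and only if
they are comparable.

For $g\in G$ let $\tilde g$ be the lift of $g$ with top path $\tw$. By Lemma
\ref{lift}, the group $\dd(\yy,\tw)$ is identified with the subgroup $L$ of
those $g\in G$ for which $\tilde g$ ends at $\tw$.

\begin{lm}
\label{action}
We have $L=\Ker\kappa$. The group $G$ acts on $\yy$ by label preserving
automorphisms in such a way that $g\tw$ is the bottom path of $\tilde g$. The
subgroup $L$ acts trivially.
\end{lm}

\begin{proof}
Collapse $\tilde g$ to a diagram over $\ttt$. Its image over $\barkk$ is
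$\kappa(g)$. If $g\in L$, the collapsed diagram is trivial by part 1 of Lemma
\ref{tree}, so $\kappa(g)=1$. Conversely, if $\kappa(g)=1$, it is trivial by
part 2. Then the bottom path of $\tilde g$ has the same initial vertex, the
same label and the same essential edges as $\tw$. So it is $\tw$.

We claim that for each path $w'$ of $\yy$ labelled by $w$ there is exactly one
label preserving morphism $\yy\to\yy$ that takes $\tw$ to $w'$. A label
preserving morphism from a block of $\yy$ to $\yy$ is determined by the image
of one vertex, and this image can be any vertex with the same label. This gives
existence and uniqueness on $\yy_0$. The cell added for a pair $(q,f)$ must go
to the unique cell with label $f$ whose top path is the image of $q$. This
determines the images of the new edges and blocks. On the lifts of $z_0$ and
$z_k$ it agrees with the map already defined, since null paths lift uniquely.
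The claim follows by induction.

Let $\varphi_g$ be the morphism that takes $\tw$ to the bottom path of
$\tilde g$. Then
\begin{equation}
\label{cocycle}
\widetilde{gh}=\tilde g\cdot\varphi_g(\tilde h).
\end{equation}
By uniqueness $\varphi_{gh}=\varphi_g\circ\varphi_h$, and $\varphi_g$ is the
identity for $g\in L$.
\end{proof}

From now on, a path or a diagram of $\yy$ that occurs in a formula in $\eee$
stands for its label.

\begin{lm}
\label{locallift}
Let $z$, $z'$ be parallel paths in a block of $\yy$. Then $\eee(z,z')$ is not
empty. Let $\theta\in\eee(z,z')$, and let $uzv$ be a path of $\yy$ from
$\tilde s$ to $\tilde t$. Then the lift of $\theta_{u,v}$ with top path $uzv$
equals $\tilde\alpha+v=u+\tilde\beta$ for some diagrams
$\tilde\alpha\colon uz\to uz'$ and $\tilde\beta\colon zv\to z'v$ over $\yy$.
\end{lm}

\begin{proof}
The first assertion follows from Lemma \ref{invert}, because the block is
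simply connected. Lifting the two expressions for $\theta_{u,v}$ gives
$\tilde\alpha+v=u+\tilde\beta$. So the bottom path begins with $u$ and ends
with $v$. The part in between is null and has the same label and the same
initial vertex as $z'$. Hence it is $z'$.
\end{proof}

\section{The structure of the diagram group}
\label{s-str}

Let $\Omega$ be the set of positive null cells of $\yy$ that lie in
non-contractible blocks. Let $\aaa$ be the partially commutative group
generated by $\Omega$ in which $f\in\yy_x$ and $f'\in\yy_{x'}$ commute whenever
$x\le x'$ or $x'\le x$. In particular, the generators from one block $\yy_x$
generate its group of $2$-chains $C_2(\yy_x)$. By Lemma \ref{action}, the group
$H=\kappa(G)\cong G/L$ acts on $\aaa$ by permuting $\Omega$.

Send an atomic diagram $p+f^{\pm1}+q$ over $\yy$ to $f^{\pm1}$ if $f\in\Omega$,
and send all other atomic diagrams to $1$. Two null cells that can be applied
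to the same path lie in comparable blocks. So we get a functor
$\psi\colon\dd(\yy)\to\aaa$, and it is $G$-equivariant. We are going to show
that $\psi$ is injective on $L=\dd(\yy,\tw)$. The idea is that in $\eee$ every
block can be shrunk to a point.

Choose a vertex $o_x$ in each block $\yy_x$. For each vertex $y$ of $\yy_x$
choose a null path $k_y$ from $o_x$ to $y$. Let $B_x$ be the Abelian group
$\eee(1_{o_x},1_{o_x})$.

\begin{lm}
\label{shrink}
There are a $2$-functor $\sigma\colon\dd(\yy)\to\eee$ and, for each path $p$ of
$\yy$ from $y$ to $y'$, an element $\nu_p\in\eee(k_yp,\sigma(p)k_{y'})$ with
the following properties.
\begin{enumerate}
\item The functor $\sigma$ takes the vertices of $\yy_x$ to the label of $o_x$
and takes null paths to empty paths. In particular $\sigma(f)\in B_x$ for every
cell $f$ of $\yy_x$.
\item If $p$ is empty, then $\nu_p$ is an identity. Moreover
$\nu_{pq}=(\nu_p+q)(\sigma(p)+\nu_q)$.
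\item For every diagram $\Delta\colon p\to p'$ over $\yy$, where $p$ goes from
$y$ to $y'$,
\begin{equation}
\label{transport}
(k_y+\Delta)\,\nu_{p'}=\nu_p\,(\sigma(\Delta)+k_{y'}).
\end{equation}
\item If $\yy_x$ is contractible, then $\sigma(f)=1$ for every cell $f$ of
$\yy_x$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $e$ be an edge of $\yy$ from $y$ to $y'$. If $e$ is null, let $\sigma(e)$
be empty. Then $k_ye\approx k_{y'}$ by Lemma \ref{locallift}. If $e$ is
essential, let $\sigma(e)=k_yek'$, where $k'$ is an inverse of $k_{y'}$ modulo
$\approx$ (Lemma \ref{invert}). In both cases we can choose
$\nu_e\in\eee(k_ye,\sigma(e)k_{y'})$. Property 2 then defines $\nu_p$ for all
paths.

Since $k_{y'}$ is invertible, for each cell $f$ there is a unique $\sigma(f)$
such that (\ref{transport}) holds for $\Delta=f$. As $\dd(\yy)$ is free, this
defines the $2$-functor $\sigma$. Let $\Delta=p+f+q$ with $z=\topp f$ and
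$z'=\bott f$. We omit the subscripts of the paths $k_y$. The interchange law
and (\ref{transport}) for $f$ give
\begin{align*}
(k+\Delta)\nu_{pz'q}
&=(\nu_p+zq)\,\bigl(\sigma(p)+(k+f)\nu_{z'}+q\bigr)\,(\sigma(pz')+\nu_q)\\
&=(\nu_p+zq)\,\bigl(\sigma(p)+\nu_z(\sigma(f)+k)+q\bigr)\,(\sigma(pz')+\nu_q)\\
&=\nu_{pzq}\,(\sigma(\Delta)+k).
\end{align*}
So (\ref{transport}) holds for atomic diagrams, and hence for all diagrams.

To obtain property 4, we adjust the choices. Let $a$ be a function from the
edges of $\yy_x$ to $B_x$, extended multiplicatively to paths. Replace $\nu_e$
by $\nu_e(a(e)+k_{y'})$ for each edge $e$ of $\yy_x$. By the interchange law,
$\nu_z$ is multiplied in the same way by $a(z)$ for each path $z$ in $\yy_x$.
So $\sigma(f)$ is multiplied by $a(\topp f)^{-1}a(\bott f)$ for each cell $f$
of $\yy_x$. In other words, the $2$-cochain $f\mapsto\sigma(f)$ on $\yy_x$ can
be changed by an arbitrary coboundary. If $\yy_x$ is contractible, then
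$H^2(\yy_x;B_x)=0$, and we can make this cochain trivial. The adjustments in
different blocks are independent.
\end{proof}

\begin{lm}
\label{inj}
The functor $\psi$ is injective on $L$.
\end{lm}

\begin{proof}
The path $\sigma(p)$ depends only on $\bar p$. So the values of $\sigma$ on
essential edges and cells define a $2$-functor $\dd(\ttt)\to\eee$, which we
also call $\sigma$. For a full path $P$ of $\ttt$ let $\Delta_P$ be the unique
diagram $\bar w\to P$ over $\ttt$. For $f\in\Omega$ lying in $\yy_x$, choose a
full path $P=P_1P_2$ with $\tau(P_1)=x$, and put
$$
\Lambda(f)=\sigma(\Delta_P)\,\bigl(\sigma(P_1)+\sigma(f)+\sigma(P_2)\bigr)\,
\sigma(\Delta_P)^{-1}.
$$
Let $P'=P_1'P_2'$ be another choice. By Lemma \ref{tree} we have
$\Delta_P^{-1}\Delta_{P'}=\Delta_1+\Delta_2$ with $\Delta_i\colon P_i\to P_i'$.
So by the interchange law $\Lambda(f)$ does not depend on $P$. If $f$ and $f'$
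lie in comparable blocks, we can use one path $P$ for both, and then
$\Lambda(f)$ and $\Lambda(f')$ commute by the interchange law. Thus $\Lambda$
extends to a homomorphism from $\aaa$ to
$\eee(\sigma(\bar w),\sigma(\bar w))$.

Let $\Delta\in\dd(\yy,\tw)$. Write $\Delta=\delta_1\cdots\delta_n$ with atomic
$\delta_i\colon p_{i-1}\to p_i$. Then $\sigma(\Delta)$ is the product of the
elements
$$
\sigma(\Delta_{\bar p_{i-1}})\,\sigma(\delta_i)\,\sigma(\Delta_{\bar p_i})^{-1},
\qquad 1\le i\le n.
$$
Such an element is trivial if the cell of $\delta_i$ is essential, by Lemma
\ref{tree}. It is trivial if this cell lies in a contractible block, by Lemma
\ref{shrink}. Otherwise the cell is $f^{\pm1}$ with $f\in\Omega$, and the
element is $\Lambda(f)^{\pm1}$. Therefore
$\sigma(\Delta)=\Lambda(\psi(\Delta))$.

If $\psi(\Delta)=1$, it follows that $\sigma(\Delta)=1$. By (\ref{transport}),
$k_{\tilde s}+\Delta$ is trivial in $\eee$. Since $k_{\tilde s}$ is invertible,
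the label of $\Delta$ is trivial in $\eee(w,w)=G$.
\end{proof}

\begin{thm}
\label{structure}
The map $g\mapsto(\psi(\tilde g),\kappa(g))$ embeds $G$ into the semi-direct
product $\aaa\rtimes H$. Here $\aaa$ is a partially commutative group, and $H$
is a subgroup of the diagram group of an ordinary complex that acts on $\aaa$
by permuting its generators.
\end{thm}

\begin{proof}
The map is a homomorphism by (\ref{cocycle}). It is injective by Lemmas
\ref{action} and \ref{inj}.
\end{proof}

\section{Orderability}
\label{s-ord}

We need three more lemmas. The first is a version of the Magnus ordering of
partially commutative groups \cite{DuKr,DuTh}. An invariant ordering of this
kind is also the last step in \cite{GuSa03}.

\begin{lm}
\label{magnus}
Let $A$ be a partially commutative group with a totally ordered generating set
$S$. Then $A$ has a two-sided order that is invariant under every permutation
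of $S$ preserving the order on $S$ and the set of commuting pairs.
\end{lm}

\begin{proof}
Consider formal power series over $\zz$ in variables $X_f$, $f\in S$, where two
variables commute if the corresponding generators do. The map $f\mapsto1+X_f$
embeds $A$ into the group of units of this ring \cite{DuKr}. Order the
monomials of a given degree by comparing the lexicographically least words that
represent them. The image of an element $a\ne1$ is $1+a_n+\cdots$, where $a_n$
is a nonzero homogeneous polynomial of degree $n\ge1$ and the remaining terms
have higher degree. Call $a$ positive if the largest monomial of $a_n$ has a
positive coefficient. Inversion changes $a_n$ to $-a_n$, and conjugation does
not change it. The lowest term of a product of two positive elements is the
lowest term of one of them or the sum of both. So we have defined a two-sided
order, and its invariance is clear.
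\end{proof}

In the next lemma we keep the notation of Section \ref{s-cover}.

\begin{lm}
\label{vertices}
The set of vertices of $\ttt$ has a $G$-invariant total order.
\end{lm}

\begin{proof}
Form an ordinary complex $\barkk^*$ from $\barkk$ as follows. Add an edge $c$
and a cell $\ell$ of the form $c=c$, and insert $c$ between any two consecutive
edges in the top and bottom paths of the old cells. For a path
$P=e_1\cdots e_n$ put $P^*=ce_1c\cdots e_nc$. For a plane diagram $\Delta$ over
$\barkk$ let $\Delta^*$ be obtained by stretching every vertex into an edge
labelled by $c$. This is a functor, and it takes reduced diagrams to reduced
diagrams. We apply it to paths and diagrams of $\ttt$ through their labels.

For a vertex $x$ on a full path $P$, let $\ell_{P,x}$ be the atomic diagram on
$P^*$ that applies $\ell$ to the edge $c$ coming from $x$. Put
$$
b_x=\Delta_P^*\,\ell_{P,x}\,(\Delta_P^*)^{-1}\in\dd(\barkk^*,\bar w^*).
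$$
As in the proof of Lemma \ref{inj}, this does not depend on $P$. The label of
$\Delta_{gP}$ is $\kappa(g)$ times the label of $\Delta_P$. Hence
$b_{gx}=\kappa(g)^*\,b_x\,(\kappa(g)^*)^{-1}$.

Suppose $b_x=b_{x'}$. Take full paths $P$ through $x$ and $P'$ through $x'$,
and let $\Delta\colon P\to P'$ be the reduced plane diagram over $\ttt$. Then
$\ell_{P,x}\Delta^*=\Delta^*\ell_{P',x'}$. Both sides are reduced by Lemma
\ref{tree}, so they are the same plane diagram. Look at its only cell labelled
by $\ell$. We see that the vertex $x$ of the top path of $\Delta$ and the
vertex $x'$ of its bottom path are the same vertex of $\Delta$. So $x=x'$.

The group $\dd(\barkk^*,\bar w^*)$ is orderable by \cite[Theorem 6.1]{GuSa03}.
A two-sided order is invariant under conjugation, so its pull-back under
$x\mapsto b_x$ is as required.
\end{proof}

\begin{lm}
\label{faithful}
Let $Z$ be the universal cover of a connected $2$-complex. If $H_2(Z)\ne0$,
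then the group of deck transformations acts faithfully on $H_2(Z)$.
\end{lm}

\begin{proof}
This is a standard periodicity argument. Suppose $g\ne1$ acts trivially. The
support of a nonzero $2$-cycle is finite and $\langle g\rangle$ permutes it
freely. So $g$ has finite order, and we may assume that the order is a prime
$p$. Put $N=1+g+\cdots+g^{p-1}$. The chain groups of $Z$ are free
$\zz\langle g\rangle$-modules, so in each of them the kernel of $N$ is the
image of $g-1$, and the kernel of $g-1$ is the image of $N$.

Take a vertex $y$ and a $1$-chain $\gamma$ with $\partial\gamma=(g-1)y$. Then
$N\gamma$ is a cycle, so $N\gamma=\partial d$ for some $2$-chain $d$. The chain
$(g-1)d$ is a cycle, so $p(g-1)d=N(g-1)d=0$. Hence $d=Nd'$ for some $d'$. Now
$N(\gamma-\partial d')=0$, so $\gamma-\partial d'=(g-1)\gamma'$ for some
$\gamma'$. Taking boundaries we get $(g-1)(y-\partial\gamma')=0$. Thus
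$y-\partial\gamma'$ is in the image of $N$. But the sum of its coefficients is
$1$, which is not divisible by $p$.
\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{main}
Let $\kk$ be a directed $2$-complex whose cells may have empty top and bottom
paths, and let $w$ be a $1$-path in $\kk$.

$1$. The group $\dd(\kk,w)$ is locally indicable. In particular, it is
left-orderable and torsion-free.

$2$. The group $\dd(\kk,w)$ is orderable if and only if every block of
$(\kk,w)$ is aspherical or has a left-orderable fundamental group.
\end{thm}

\begin{proof}
We replace $\kk$ by $\kk_w$ and use the notation of the previous sections.

The group $\aaa$ is orderable by Lemma \ref{magnus}, and $H$ is orderable by
\cite[Theorem 6.1]{GuSa03}. Local indicability passes to extensions and to
subgroups. So part 1 follows from Theorem \ref{structure}.
\vspace{1ex}

{\em Sufficiency.} Suppose the condition on the blocks holds. Let $\yy_x$ be a
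non-contractible block of $\yy$. It covers a block that is not aspherical, so
its group of deck transformations is left-orderable. This group acts freely on
the positive cells of $\yy_x$. Order the orbits arbitrarily, and order each
orbit by means of a left order. We obtain an invariant total order on these
cells. The stabilizer of $x$ in $G$ acts on $\yy_x$ by deck transformations and
so preserves this order.

Do this for one $x$ in each $G$-orbit and transport the orders by $G$. Compare
cells from different blocks by Lemma \ref{vertices}. The result is an
$H$-invariant total order on $\Omega$. By Lemma \ref{magnus}, $\aaa$ has an
$H$-invariant two-sided order. Since $H$ is orderable, so is $\aaa\rtimes H$,
and so is its subgroup $G$.
\vspace{1ex}

{\em Necessity.} Suppose $G$ is orderable, and let $X$ be a block that is not
aspherical. Take a vertex $r$ of $X$. By C we may assume that $w=uv$ with
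$\tau(u)=r$. Write $\tw=\tu\tv$ accordingly, and let $\yy_x$ be the block that
contains $y=\tau(\tu)$. It is the universal cover of $X$, so
$H_2(\yy_x)\cong\pi_2(X)\ne0$. We take $o_x=y$, and we identify
$B_x=\eee(1_r,1_r)$ with a subgroup of $G$ by $\theta\mapsto\theta_{u,v}$. By
Lemma \ref{locallift}, $B_x\le L$.

For a diagram $\Delta$ over $\yy$, let $\chi(\Delta)\in C_2(\yy_x)$ be the sum,
with signs, of the cells of $\yy_x$ that occur in $\Delta$. This is additive
under composition. In particular we get a homomorphism
$\chi\colon B_x\to C_2(\yy_x)$. We establish three facts about it.

(a) {\em It is injective.} By Lemma \ref{locallift}, the lift of $\theta\in B_x$
is $\tilde\alpha+\tv=\tu+\tilde\beta$. The null cells of $\tilde\alpha$ lie in
blocks $\yy_{x'}$ with $x'\le x$, and those of $\tilde\beta$ lie in blocks with
$x'\ge x$. Consider the retraction of $\aaa$ that kills the generators from all
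blocks $\yy_{x'}$ with $x'\not\ge x$. It fixes $\psi(\tilde\beta)$ and takes
$\psi(\tilde\alpha)$ to $\chi(\theta)$. Hence $\psi(\theta)=\chi(\theta)$, and
Lemma \ref{inj} applies.

(b) {\em Its image contains $H_2(\yy_x)$.} Let $z$, $z'$ be parallel paths in
$\yy_x$, and let $\theta\in\eee(z,z')$. Choose paths $a$ from $y$ to $\iota(z)$
and $b$ from $\tau(z)$ to $y$ in $\yy_x$. Define $\chi(\theta)$ to be the value
of $\chi$ on the lift of $\theta_{\tu a,b\tv}$ with top path $\tu azb\tv$. If
$a_1$, $b_1$ is another choice, then by Lemma \ref{locallift} there are
diagrams $\tu a\to\tu a_1$ and $b\tv\to b_1\tv$ over $\yy$. So (\ref{nat})
shows that $\chi(\theta)$ does not depend on the choice. It is additive under
composition, it does not change when paths of $\yy_x$ are added to $\theta$,
and $\chi(f)=f$ for every cell $f$ of $\yy_x$.

Let $\mu\colon C_1(\yy_x)\to C_2(\yy_x)$ be the linear map with
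$\mu(e)=\chi(\nu_e)$ for each edge $e$. By property 2 of Lemma \ref{shrink},
$\chi(\nu_z)=\mu(z)$ for every path $z$ in $\yy_x$. Apply $\chi$ to
(\ref{transport}) with $\Delta=f$. We get
$$
\chi(\sigma(f))=f-\mu(\partial f),\qquad\text{where }
\partial f=\topp f-\bott f.
$$
So for a $2$-cycle $\xi=\sum n_ff$ the element $\prod\sigma(f)^{n_f}$ of $B_x$
is mapped to $\xi$.

(c) {\em For each deck transformation $d$ of $\yy_x$ there is $g\in G$ such
that $gB_xg^{-1}\le B_x$ and $\chi(g\theta g^{-1})=d\,\chi(\theta)$ for all
$\theta\in B_x$.} Let $\tilde z$ be a path in $\yy_x$ from $dy$ to $y$. Its
label $z$ is a loop at $r$. By C there are diagrams $\alpha\colon uz\to u$ and
$\beta\colon zv\to v$ over $\kk$. Put
$$
g=(\alpha+v)^{-1}(u+\beta).
$$
The lift of the first factor takes $\tu\tv$ to a path $u'\tilde z\tv$, where
$u'$ is labelled by $u$ and ends at $dy$. The lift of the second factor does
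not change $u'$. So $g\tu=u'$ and $gy=dy$. Thus $g$ acts on $\yy_x$ as $d$.

Let $\theta\in B_x$. Since $z$ is invertible in $\eee$, we have
$\theta+z=z+\theta'$ for some $\theta'\in B_x$. That is,
$\theta_{u,zv}=\theta'_{uz,v}$. Using (\ref{nat}) twice we find
$$
g\,\theta_{u,v}\,g^{-1}=(\alpha+v)^{-1}\theta_{u,zv}(\alpha+v)
=(\alpha+v)^{-1}\theta'_{uz,v}(\alpha+v)=\theta'_{u,v}.
$$
By (\ref{cocycle}), the lift of $g\theta g^{-1}$ is
$\tilde g\,\varphi_g(\tilde\theta)\,\tilde g^{-1}$. The value of $\chi$ on it
is $d\,\chi(\theta)$. This proves (c).

By (a) and (b), $H_2(\yy_x)$ is identified with a subgroup of $G$, and so it
inherits a total order. By (c), the deck transformations act on it by
conjugations and therefore preserve this order. The action is faithful by Lemma
\ref{faithful}. A group that acts faithfully on a totally ordered set,
preserving the order, is left-orderable \cite{CR}. So $\pi_1(X)$ is
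left-orderable.
\end{proof}

For a large class of monoids the criterion can be read off the group of units.
A monoid is {\em Dedekind-finite\/} if $pq=1$ implies $qp=1$. Finite monoids,
commutative monoids, and left or right cancellative monoids have this property.

\begin{cy}
\label{units}
Let $\pp$ be a presentation of a Dedekind-finite monoid $M$ with group of units
$U$. Let $X_U$ be the $2$-complex formed by the generators that represent units
and the relations between words in these generators. For $u,v\in M$ put
$$
U_{u,v}=\{\,g\in U\mid ug=u,\ gv=v\,\}.
$$
Then $\dd(\pp,w)$ is orderable if and only if either $X_U$ is aspherical, or
$U_{u,v}$ is left-orderable for every factorization $w=uv$ in $M$.

In particular, $\dd(\pp,w)$ is orderable if $U$ is left-orderable, and also if
$M$ is left or right cancellative. If $M$ is finite, then $\dd(\pp,w)$ is
orderable if and only if all these groups $U_{u,v}$ are trivial.
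\end{cy}

\begin{proof}
In a Dedekind-finite monoid every factor of a unit is a unit. So a derivation
that starts with a word representing a unit uses only the cells of $X_U$, and
$\pi_1(X_U)=U$. By induction, all edges in $I_n$ are labelled by units.
Conversely, let $e$ be a generator with $ee'=1$ in $M$. Then an edge $(u,e,v)$
is the first edge of the path $(u,ee',ev)$. This path is homotopic to an empty
path and hence is null. So the null edges are exactly the edges labelled by
units.

It follows that each block is a cover of $X_U$, and that the lift of $g\in U$
starting at $(u,v)$ ends at $(ug,g^{-1}v)$. The block containing $(u,v)$ has
fundamental group $U_{u,v}$, and it is aspherical if and only if $X_U$ is. Now
apply Theorem \ref{main}. If $M$ is left or right cancellative, all the groups
$U_{u,v}$ are trivial. If $M$ is finite, then $X_U$ can be aspherical only if
$U=1$, and a finite left-orderable group is trivial.
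\end{proof}

\begin{ex}
\label{klein}
Let $\la S\mid R\ra$ be a monoid presentation of a group $Q$ whose $2$-complex
is not aspherical. This can always be arranged by adding the relation $1=1$.
Put
$$
\pp_Q=\la S,a,b\mid R,\ ax=a,\ xb=b\ \ (x\in S)\ra.
$$
The relations preserve the numbers of occurrences of $a$ and $b$. So the monoid
is Dedekind-finite and its group of units is $Q$. Moreover $U_{a,b}=Q$. By
Corollary \ref{units}, {\em the group $\dd(\pp_Q,ab)$ is orderable if and only
if $Q$ is left-orderable.}

For $\la x\mid x^2=1\ra$ the block of the vertex $(a,b)$ is the projective
plane. The antipodal map acts on $H_2(S^2)$ as $-1$. So (a)--(c) above show
that the diagram group of $\la a,b,x\mid x^2=1,\ ax=a,\ xb=b\ra$ with base $ab$
has a nontrivial element conjugate to its inverse.
\end{ex}

Left-orderability is a Markov property of finitely presented groups. So Example
\ref{klein} and the Adian--Rabin theorem \cite[Chapter IV]{LS} give the
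following.

\begin{cy}
There is no algorithm that decides, given a finite monoid presentation $\pp$
and a word $w$, whether $\dd(\pp,w)$ is orderable.
\end{cy}

\section{Representations by piecewise linear functions}
\label{s-pl}

This section concerns ordinary diagram groups and is independent of the
previous ones. Functions are written to the right of their arguments.

Let $\gr_1$ be the diagram group of $\la x\mid x^2=x,\ x=x\ra$ with base $x$.
Let $\Phi$ be the set of increasing piecewise linear embeddings
$[0,1]\to[0,1]$ that have dyadic end values, finitely many breakpoints, all of
them dyadic, and slopes that are powers of $2$. By
\cite[Theorem 5.6]{GuSa03}, $\gr_1$ is a semi-direct product of a partially
commutative group and $F$. The generators of the first factor are symbols
$\alpha_h$, $h\in\Phi$. Two distinct generators $\alpha_h$, $\alpha_{h'}$
commute if and only if the images of $h$ and $h'$ have disjoint interiors. For
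$g\in F$ one has $g^{-1}\alpha_hg=\alpha_{hg}$.

Choose $t\in F$ that is the identity near $0$ and $1$ and is the translation by
$1/16$ on $[1/4,3/4]$. Put $a_i=(4+i)/16$ and
$K_i=[a_i+1/64,\,a_{i+2}-1/64]$. Choose $h\in\Phi$ with image $K_0$, and put
$f_i=t^{-i}\alpha_ht^i=\alpha_{ht^i}$ for $0\le i\le3$. The image of $ht^i$ is
$K_i$. So distinct $f_i$, $f_j$ commute exactly when $|i-j|\ge2$. Consider
$$
c=[f_0,\ f_1f_2^{-1}f_3f_2f_1^{-1}].
$$
When $c$ is written out as a word of length $12$, the subscripts of adjacent
letters differ by $1$. No two adjacent letters commute, so $c\ne1$ by the
normal form theorem for partially commutative groups \cite{Se}.

The word $c$ is taken from \cite[Example 4.1]{GuSa03}, where it is shown to
vanish in the representations of another diagram group that are given by
transition schemes. To deal with arbitrary representations we show that each
piecewise linear action of $[F,F]$ is locally semi-conjugate to the standard
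one. Rigidity of this kind was proved for $C^1$ actions of $F$ in \cite{BMRT}.
In our case there is a short direct argument.

\begin{thm}
\label{notpl}
The element $c$ lies in the kernel of every homomorphism
$\gr_1\to\PLF_+[0,1]$. Hence $\gr_1$ is not residually $\PLF_+[0,1]$, and in
particular it is not residually $F$.
\end{thm}

\begin{proof}
Let $\gr_1$ act on an interval $\mathbb I$ by increasing piecewise linear
homeomorphisms with finitely many breakpoints. For an open interval
$J\subseteq(0,1)$, let $P_J$ be the group of elements of $F$ whose support in
the standard action has its closure in $J$. This group is perfect, being an
ascending union of copies of the simple group $[F,F]$ (see \cite{CFP}). Let
$V_J\subseteq\mathbb I$ be the open set of points that are moved by some
element of $P_J$. Put $P=P_{(0,1)}$ and $V=V_{(0,1)}$. We begin with two
observations.

(i) {\em An element $g\in\gr_1$ that commutes with $P_J$ fixes $V_J$
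pointwise.} The support of $g$ in $\mathbb I$ has finitely many components, so
$P_J$ preserves each of them. On such a component, a piecewise linear
homeomorphism that commutes with $g$ is determined by its slope at the left
end. So $P_J$ acts there through an Abelian group, and hence trivially. In
particular, $V_J\cap V_{J'}=\emptyset$ if $J\cap J'=\emptyset$.

(ii) {\em If open intervals $J_i$ cover $(0,1)$, then the groups $P_{J_i}$
generate $P$.} By compactness it is enough to show that $P_J$ and $P_{J'}$
generate $P_{J\cup J'}$ when $J$ and $J'$ overlap. Let $g\in P_{J\cup J'}$, and
take a dyadic point $y\in J\cap J'$. Some element $g'$ of $P_J$ or of $P_{J'}$
agrees with $g$ near $y$. Then $g(g')^{-1}$ is the identity near $y$, so it is
a product of elements of $P_J$ and $P_{J'}$.

Let $m\in V$. By (ii) there is a point $\omega(m)\in(0,1)$ such that $m\in V_J$
for all $J$ containing $\omega(m)$. By (i) this point is unique, and
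$\omega(V_J)$ lies in the closure of $J$. So the map $\omega\colon V\to(0,1)$
is continuous. It is clearly $P$-equivariant.

Let $C$ be a component of $V$. It is $P$-invariant, so the interval $\omega(C)$
is $P$-invariant and equals $(0,1)$. We claim that $\omega$ is monotone on $C$.
Otherwise there are points $m<m'<m''$ in $C$ with
$\omega(m)=\omega(m'')\ne\omega(m')$. Let $J$ be the component of
$(0,1)\setminus\{\omega(m)\}$ that contains $\omega(m')$. Then $P_J$ fixes $m$
and $m''$. So the compact subset $\omega([m,m''])$ of $(0,1)$ contains the
$P_J$-orbit of $\omega(m')$. This is impossible, because that orbit accumulates
at $0$ or $1$.

The element $f_i$ commutes with $P_J$ whenever $J$ is disjoint from $K_i$. By
(i), it fixes every $m\in V$ with $\omega(m)\notin K_i$. Therefore $f_i$
preserves each component of $V$, and it preserves $\mathbb I\setminus V$. On
$\mathbb I\setminus V$ the element $t\in P$ acts trivially. So all the $f_i$
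act there in the same way, and $c$ acts trivially.

It remains to consider a component $C$ of $V$. Reversing its orientation if
necessary, we assume that $\omega$ is nondecreasing on $C$. Choose $m_0\in C$
with $\omega(m_0)=a_0$, and put $m_i=m_0t^i$ for $i\le5$. Then
$\omega(m_i)=a_i$. Hence $m_0<m_1<\cdots<m_5$, and the support of $f_i$ in $C$
lies in $(m_i,m_{i+2})$. The point $m_2f_1$ lies in $[m_1,m_3]$, where $t$
moves points to the right. So
$$
m_3f_2=m_2f_1t\ge m_2f_1,\qquad\text{that is,}\qquad m_3f_2f_1^{-1}\ge m_2.
$$
The support of $f_1f_2^{-1}f_3f_2f_1^{-1}$ is the image of the support of $f_3$
under $f_2f_1^{-1}$. So in $C$ it lies to the right of $m_2$, while the support
of $f_0$ lies to the left of $m_2$. Thus $c$ acts trivially on $C$.
\end{proof}

\end{document}
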